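\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{Scalar Multiplication in a Tangent Category: \\
Additive curves, rigs, and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cockett, Cruttwell, and Lemay proved that a differential curve object $C$ in a
tangent category is a commutative differential rig, and that every differential
bundle is a differential module over it. This paper gives a simpler proof, under
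the same hypotheses and for the same action. The proof rests on one fact: an
\emph{additive} map from $C$ into the fibres of a differential bundle is
determined by its value at the unit of $C$. The rig and module laws can then be
checked by setting one variable equal to the unit, and bilinearity follows by
differentiating at zero. The same fact yields the exponential structure of $C$,
and shows that a bundle morphism is linear as soon as it is additive.
\end{abstract}

\tableofcontents

\section{Introduction}

Differential bundles \cite{diffBundles} are the vector bundles of a tangent
category \cite{rosicky,sman3}, but their definition mentions no scalars. The
main theorem of Cockett, Cruttwell, and Lemay \cite[Section 5.4]{CCL} says that
scalars appear once linear differential equations can be solved uniquely: a
differential curve object $C$ is a commutative rig, every differential bundle is
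a $C$-module, and the multiplication and the actions are bilinear. Our purpose
is to give a short and elementary proof of this theorem
(Theorem \ref{thmMain}).

Our tool is the notion of an \textbf{additive curve}: a parameterized family of
monoid homomorphisms from $(C,+,0)$ to the fibres of a differential bundle. A
homomorphism out of $\N$ is determined by its value at $1$, and we show that an
additive curve is likewise determined by its value at the unit $u$ of $C$
(Proposition \ref{propKey}). There are two steps. First, an additive curve $h$
moves with constant velocity, so it is determined by its initial velocity.
Second, we apply the first step to two additive curves in the \emph{tangent}
bundle, the linearization of $h$ and the lift of $h$. They turn out to be equal,
and this identifies the initial velocity of $h$ with $h(u)$. Now the action
$t \cdot a$ is, by its construction, additive in $t$ with $u \cdot a = a$. Every
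other rig or module law equates two expressions which are additive in $t$ and
visibly agree at $t = u$.

The proof in \cite{CCL}, which is the only earlier one we know of, goes through
linearity instead. It uses the equation of variation to show that the flow of a
linear vector field is linear. It then proves that the action is linear in each
variable, by two separate calculations and two results of \cite{connections} on
the bracket operation. Associativity comes from a universal property for maps
linear in $C$. Commutativity needs a further argument, in the Cartesian
differential category of differential objects, which expresses multiplication as
the second derivative of an exponential map. Here Proposition \ref{propKey}
replaces all of these steps. It also gives a little more: for bundle morphisms,
linearity is equivalent not only to preserving the action, as shown in
\cite{CCL}, but also to additivity (Proposition \ref{propMaps}).

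Several ingredients are not ours. The construction of the action from the Euler
vector field, with its unit law, is that of \cite{CCL}; we reprove it in Section
\ref{secConstruction}. The vector field $W$ of Lemma \ref{lemVelocity} is used in
\cite{CCL} for maps already known to be linear in $C$, and that lemma is a
version of the classical fact that a one-parameter subgroup is determined by its
initial velocity \cite[Chapter 20]{lee}. The idea of obtaining scalars from a
universal property for \emph{linear} maps also underlies the unit objects of
Gallagher, Lucyshyn-Wright, and MacAdam \cite{scalars}, described in
\cite[Section 2.4]{involution}; there the universal property is an assumption.
Finally, our argument for commutativity is the usual one for rings whose
additive endomorphisms are determined by their value at $1$, the E-rings of
Schultz \cite{schultz}.

Section \ref{secBackground} recalls the definitions. Section \ref{secAdditive}
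proves the uniqueness property of additive curves. Section \ref{secActions}
constructs the action, proves the theorem, and derives the accompanying results
on linear maps and exponentials. No result of \cite{CCL} is assumed, nor are
negatives or any limits beyond those in the definitions.

\section{Differential bundles and curve objects}\label{secBackground}

\subsection{Preliminaries and notation}

We work in a Cartesian tangent category $\X$
\cite[Definition 2.1]{diffBundles}, with tangent functor $T$, projection $p$,
addition $+$, zero $z$, vertical lift $\ell$, and canonical flip $c$.

We use generalized elements and, unlike \cite{CCL}, applicative order. Thus
$x \in N$ denotes a map into $N$ from an arbitrary object, and $fx$ or $f(x)$ is
its composite with $f$. Every formula below is therefore an equation between
maps of $\X$. We identify $T(X \times Y)$ with $TX \times TY$, and do the same
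for pullbacks preserved by $T$. By naturality, the structural transformations
then act componentwise.

An \textbf{additive bundle} $q: A \to M$ is a commutative monoid in $\X/M$, with
addition $\sigma: A_2 = A \times_M A \to A$, written $a+b$, and zero
$\zeta: M \to A$. A \textbf{bundle morphism} is a commuting square between
projections, and it is \textbf{additive} if it preserves both addition and zero.
Naturality of $p$, $+$, and $z$ says that every $Tf$ is an additive morphism of
tangent bundles over $f$. We shall also need three equations from the axioms: for
$x \in N$ and $v \in TN$,
\begin{equation}\label{eqTangent}
  \ell(zx) = Tz(zx), \qquad c(zv) = Tz(v), \qquad c(\ell v) = \ell v.
\end{equation}

\subsection{Differential bundles}

Suppose the pullback powers of an additive bundle $q: A \to M$ exist and are
preserved by each $T^n$. Then $TA$ has two additions: $+$ in the fibres of $p$,
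and $v \oplus w := T\sigma(v,w)$ in the fibres of $Tq$. The zero for $\oplus$ is
$T\zeta$.

\begin{definition}[{\cite[Definition 2.3]{diffBundles}}]
Such an additive bundle is a \textbf{differential bundle} when it is equipped
with a \textbf{lift} $\lambda: A \to TA$ satisfying:
\begin{enumerate}[({B}1)]
  \item $\lambda$ is an additive morphism to $(p,+,z)$ over $\zeta: M \to A$;
  \item $\lambda$ is an additive morphism to $(Tq,\oplus,T\zeta)$ over
        $z: M \to TM$;
  \item $T\lambda(\lambda a) = \ell(\lambda a)$;
  \item the map $\mu: A_2 \to TA$, $\mu(a,b) := za \oplus \lambda b$, exhibits
        $A_2$ as the pullback of $Tq$ along $z: M \to TM$, and each $T^n$
        preserves this pullback.
\end{enumerate}
A bundle morphism $f$ between differential bundles is \textbf{linear} if
$Tf(\lambda a) = \lambda(fa)$.
\end{definition}

The arguments of $\mu$ are ordered as in \cite{CCL}. By the tangent category
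axioms, each $p: TN \to N$ is a differential bundle with lift $\ell$. A
\textbf{differential object} is a differential bundle over the terminal object.
In that case $\mu$ is invertible, with inverse written
$\langle p,\hat{p} \rangle$; this agrees with the definition in terms of
$\hat{p}$ by \cite[Proposition 3.4]{diffBundles}.

We record some standard properties of $\mu$.

\begin{lemma}\label{lemMu}
In a differential bundle $q: A \to M$:
\begin{enumerate}[(i)]
  \item $p\mu(a,b) = a$ and $Tq(\mu(a,b)) = zqa$. Conversely, if $w \in TA$ has
        $pw = a$ and $Tq(w) = zqa$, then $w = \mu(a,b)$ for exactly one $b$ with
        $qb = qa$.
  \item $\mu(\zeta qb,b) = \lambda b$. In particular, $\lambda$ is monic.
  \item $\mu(a,b_1+b_2) = \mu(a,b_1) + \mu(a,b_2)$ and $\mu(a,\zeta qa) = za$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), naturality of $p$ and (B1) give $p\mu(a,b) = a + \zeta qb = a$, and the
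rest is (B4). For (ii), $z\zeta qb = T\zeta(zqb)$ is a zero for $\oplus$. For
(iii), (B1) shows that $b \mapsto (za,\lambda b)$ is additive as a map to the
tangent vectors of $A_2$ at $(a,\zeta qa)$, and $T\sigma$ preserves $+$ and $z$.
\end{proof}

\subsection{Differential curve objects}

Let $C$ be a differential object, with zero $0$, and let $u: 1 \to C$ be a
point. Define a vector field on $C$, that is, a section of $p$, by
\[ c_1(t) := \mu(t,u) = zt \oplus \lambda u. \]
For any map $F: C \times X \to N$, its \textbf{velocity} and its
\textbf{linearization} are the maps $C \times X \to TN$ given by
\[ F'(t,x) := TF(c_1t,zx), \qquad LF(t,x) := TF(\lambda t,zx). \]
Since $c_1(0) = \lambda u$, the \textbf{initial velocity} of $F$ is
\begin{equation}\label{eqInitial}
  F'(0,x) = TF(\lambda u,zx) = LF(u,x).
\end{equation}

A \textbf{system} $(N,V,g)$ consists of a vector field $V$ on $N$ and a map
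$g: X \to N$. A \textbf{solution} is a map $F: C \times X \to N$ with
\[ F(0,x) = gx, \qquad F'(t,x) = VF(t,x), \]
and $V$ is \textbf{complete} if there is a solution for every $g$. For example,
the vector field $z$ is complete, with solutions $F(t,x) = gx$. A vector field
$V$ on a differential bundle $A$ is \textbf{linear over} a vector field $V_M$ on
$M$ if
\[ Tq(Va) = V_M(qa), \qquad c\,T\lambda(Va) = TV(\lambda a). \]

\begin{definition}[{\cite[Section 5.3]{CCL}}]
The pair $(C,u)$ is a \textbf{differential curve object} if it satisfies:
\begin{itemize}
  \item \textbf{(Uniqueness)} Every system has at most one solution.
  \item \textbf{(Linear completeness)} A vector field which is linear over a
        complete vector field is complete.
\end{itemize}
\end{definition}

In \cite{CCL} the initial time $c_0$ and the vector field $c_1$ are given first,
and are required to satisfy $c_0 = 0$ and $\hat{p}(c_1t) = u$; this is the same
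data. The definition there also asks that $c_1$ be complete and commute with
itself. We shall not use those two conditions. From now on, $(C,u)$ is a fixed
differential curve object.

\begin{example}
In smooth manifolds, take $(C,u) = (\R,1)$. Then $F'$ is
$\partial F/\partial t$, and $LF(t,x)$ is $t$ times the vector $F'(0,x)$.
\end{example}

\section{Additive curves}\label{secAdditive}

\subsection{Definition and examples}

\begin{definition}
Let $q: A \to M$ be a differential bundle. An \textbf{additive curve} in $A$,
over a map $m: X \to M$, is a map $h: C \times X \to A$ such that
\[ qh(t,x) = mx, \qquad h(0,x) = \zeta mx, \qquad h(s+t,x) = h(s,x) + h(t,x). \]
\end{definition}

\begin{example}\label{exAdditive}
\leavevmode
\begin{enumerate}[(i)]
  \item Zero curves are additive. Additive curves are closed under sums (over
        the same $m$), under substitution in the parameter $x$, and under
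        composition with additive bundle morphisms.
  \item In particular, if $h$ is an additive curve in $A$, then by (B1)
        $\lambda h$ is an additive curve in the tangent bundle $p: TA \to A$.
  \item For \emph{any} $F: C \times X \to N$, the linearization $LF$ is an
        additive curve in $p: TN \to N$, over $F(0,-)$. Indeed, by (B1) for $C$,
        $t \mapsto (\lambda t,zx)$ is additive as a map to the tangent vectors
        at $(0,x)$, and $TF$ preserves $+$ and $z$.
\end{enumerate}
\end{example}

\subsection{Uniqueness of additive curves}

\begin{lemma}\label{lemVelocity}
Let $h: C \times X \to A$ be an additive curve over $m$.
\begin{enumerate}[(i)]
  \item There is a unique $a: X \to A$ with $h'(0,x) = \lambda a(x)$, and
        $qa = m$.
  \item Any additive curve with the same initial velocity as $h$ is equal to $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $h'(0,x)$ is based at $\zeta mx$. Since $qh(t,x) = mx$, its image
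under $Tq$ is $zmx$. So (i) follows from Lemma \ref{lemMu}(i) and (ii).

For (ii), apply $T$ to the equation $h(s+t,x) = h(s,x)+h(t,x)$ to get
\[ h'(t,x) = Th(zt \oplus \lambda u,zx) = Th(zt,zx) \oplus Th(\lambda u,zx)
   = \mu\bigl(h(t,x),a(x)\bigr). \]
By Lemma \ref{lemMu}(i), $W(y,b) := (\mu(y,b),zb)$ is a vector field on $A_2$.
The displayed equation shows that $(t,x) \mapsto (h(t,x),a(x))$ solves the system
$(A_2,W,\langle \zeta qa,a \rangle)$. This system depends only on $a$, so
uniqueness of solutions gives (ii).
\end{proof}

The lemma holds for every differential bundle. The key step is to apply it to
the tangent bundle of $A$.

\begin{proposition}\label{propKey}
Every additive curve $h: C \times X \to A$ satisfies
\begin{equation}\label{eqKey}
  Lh = \lambda h \qquad \text{and} \qquad h'(0,x) = \lambda h(u,x).
\end{equation}
Consequently, two additive curves which agree at $t = u$ are equal.
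\end{proposition}
\begin{proof}
By Example \ref{exAdditive}, $Lh$ and $\lambda h$ are additive curves in
$p: TA \to A$. They have the same initial velocity:
\begin{align*}
(Lh)'(0,x)
  &= T^2h\bigl(T\lambda(\lambda u),Tz(zx)\bigr)
     && \text{(by \eqref{eqInitial}, as $Lh = Th \circ (\lambda \times z)$)} \\
  &= T^2h\bigl(\ell(\lambda u),\ell(zx)\bigr)
     && \text{(by (B3) for $C$, and \eqref{eqTangent})} \\
  &= \ell\bigl(h'(0,x)\bigr)
     && \text{(naturality of $\ell$)} \\
  &= T\lambda\bigl(h'(0,x)\bigr)
     && \text{(by Lemma \ref{lemVelocity}(i) and (B3) for $A$)} \\
  &= (\lambda h)'(0,x).
\end{align*}
Hence $Lh = \lambda h$ by Lemma \ref{lemVelocity}(ii). Setting $t = u$ and using
\eqref{eqInitial} gives the second equation. So two additive curves which agree
at $u$ have the same initial velocity, and they are equal by Lemma
\ref{lemVelocity}(ii).
\end{proof}

\begin{remark}
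Uniqueness of solutions cannot be dropped here. In the tangent category of formal
polynomial maps over the field with two elements, $t$ and $t^2$ are distinct
additive curves which agree at $1$.
\end{remark}

\section{Actions on differential bundles}\label{secActions}

\subsection{Constructing the action}\label{secConstruction}

Let $q: A \to M$ be a differential bundle. Following \cite{CCL}, we obtain the
action by linearizing the flow of the \textbf{Euler vector field}
$\Delta a := \mu(a,a) = T\sigma(za,\lambda a)$.

\begin{lemma}\label{lemEuler}
The system $(A,\Delta,1_A)$ has a solution $E^A: C \times A \to A$, and
$qE^A(t,a) = qa$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemMu}(i), $\Delta$ is a vector field with $Tq(\Delta a) = zqa$.
Moreover,
\begin{align*}
c\,T\lambda(\Delta a)
  &= c\,T^2\sigma\bigl(T\lambda(za),T\lambda(\lambda a)\bigr)
     && \text{(applying $T$ to (B2))} \\
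  &= T^2\sigma\bigl(c(z\lambda a),c(\ell\lambda a)\bigr)
     && \text{(naturality of $c$ and $z$, and (B3))} \\
  &= T^2\sigma\bigl(Tz(\lambda a),T\lambda(\lambda a)\bigr)
     && \text{(by \eqref{eqTangent} and (B3))} \\
  &= T\Delta(\lambda a).
\end{align*}
So $\Delta$ is linear over the complete vector field $z$, and $E^A$ exists. Both
$qE^A$ and $(t,a) \mapsto qa$ solve $(M,z,q)$, so they are equal.
\end{proof}

It follows that $LE^A(t,a)$ is based at $E^A(0,a) = a$ and is sent to $zqa$ by
$Tq$. Lemma \ref{lemMu}(i) therefore permits the following definition.

\begin{definition}\label{defnAction}
The \textbf{action} $\gamma^A: C \times A \to A$, written $t \cdot a$, is the
unique map with $q(t \cdot a) = qa$ and
\[ \mu(a,t \cdot a) = LE^A(t,a). \]
\end{definition}

This is exactly the action defined in \cite[Section 5.4]{CCL}, where it is
written $\{(\lambda \times 0)T(E^A)\}$. On $\R^n$ we have $E(t,a) = e^ta$, and
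$t \cdot a$ is the usual scalar multiple.

\begin{lemma}\label{lemAction}
The action is an additive curve over $q$, and $u \cdot a = a$.
\end{lemma}
\begin{proof}
The curve $LE^A$ is additive by Example \ref{exAdditive}(iii), and $\mu(a,-)$ is
additive and injective by Lemma \ref{lemMu}. Hence $t \cdot a$ is additive in
$t$. By \eqref{eqInitial}, $\mu(a,u \cdot a) = (E^A)'(0,a) = \mu(a,a)$, so
$u \cdot a = a$.
\end{proof}

\subsection{Rig and module structure}

The action is \textbf{bilinear} if
\begin{equation}\label{eqBilinear}
  T\gamma^A(\lambda s,za) = \lambda(s \cdot a) = T\gamma^A(zs,\lambda a).
\end{equation}
These equations say that $\gamma^A$ is a linear morphism to $q$ from each of the
bundles $\pi_1: C \times A \to A$ (with lift $\lambda \times z$) and
$1 \times q: C \times A \to C \times M$ (with lift $z \times \lambda$). A rig
structure on $C$, or a fibrewise $C$-module structure on $A$, is
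\textbf{differential} if its addition and zero are the given ones and its
multiplication is bilinear.

\begin{theorem}[Cockett--Cruttwell--Lemay]\label{thmMain}
Let $(C,u)$ be a differential curve object. Then $C$ is a commutative
differential rig with multiplication $\gamma^C$ and unit $u$, and $\gamma^A$
makes each differential bundle $q: A \to M$ a differential $C$-module.
\end{theorem}
\begin{proof}
For every differential bundle, including $C$ itself, Lemma \ref{lemAction} gives
\[ 0 \cdot a = \zeta qa, \qquad (s+t) \cdot a = s \cdot a + t \cdot a, \qquad
   u \cdot a = a. \]
The remaining algebraic laws are listed below. In each row both sides are
additive curves in $t$, with the other variables as parameters, and they agree
at $t = u$. So they are equal by Proposition \ref{propKey}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c | c | c | c}
    & law & parameters & both sides at $t = u$ \\ \hline
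(a) & $t \cdot \zeta m = \zeta m$ & $m \in M$ & $\zeta m$ \\
(b) & $t \cdot (a+b) = t \cdot a + t \cdot b$ & $(a,b) \in A_2$ & $a+b$ \\
(c) & $(t \cdot s) \cdot a = t \cdot (s \cdot a)$ & $(s,a) \in C \times A$
    & $s \cdot a$ \\
(d) & $t \cdot u = t$ & none & $u$ \\
(e) & $t \cdot s = s \cdot t$ & $s \in C$ & $s$
\end{tabular}
\end{center}
For (a)--(d), additivity and the value at $u$ come directly from the three laws
displayed above. The same is true of the left side of (e). Its right side is
additive in $t$ by (a) and (b) for $A = C$, and has value $s$ at $u$ by (d).

For bilinearity, apply \eqref{eqKey} to $\gamma^A$. This gives the first equation
of \eqref{eqBilinear}, together with
\begin{equation}\label{eqLift}
  (\gamma^A)'(0,a) = \lambda a.
\end{equation}
The curve $t \mapsto s \cdot (t \cdot a)$, with parameters $(s,a)$, is additive
by (a) and (b). Its value at $u$ is $s \cdot a$, and by \eqref{eqLift} its
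initial velocity is $T\gamma^A(zs,\lambda a)$. So \eqref{eqKey} gives the second
equation of \eqref{eqBilinear}.
\end{proof}

\subsection{Linear maps and exponentials}

Two further results accompany the theorem in \cite{CCL}, and both follow by the
same method. The first is the equivalence of (ii) and (iii) below, to which we
add (i).

\begin{proposition}\label{propMaps}
For a bundle morphism $f: A \to B$ between differential bundles, the following
are equivalent:
\begin{enumerate}[(i)]
  \item $f$ is additive;
  \item $f(t \cdot a) = t \cdot fa$;
  \item $f$ is linear.
\end{enumerate}
\end{proposition}
\begin{proof}
Given (i), the two sides of (ii) are additive curves which agree at $u$, so they
are equal. Given (ii), take initial velocities as in \cite{CCL}; by
\eqref{eqLift} this yields $Tf(\lambda a) = \lambda(fa)$, which is (iii).

That (iii) implies (i) is known in any tangent category
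\cite{diffBundles,macadam}, and we recall why. By (B1),
\[ \lambda f(a+b) = Tf(\lambda a + \lambda b) = \lambda fa + \lambda fb
   = \lambda(fa+fb), \]
and $\lambda$ is monic. Applying $p$ to $Tf(\lambda a) = \lambda(fa)$ gives
$f\zeta qa = \zeta qfa$, so $f$ also preserves zero.
\end{proof}

The second result concerns the map $e: C \to C$, $e(t) := E^C(t,u)$, which
satisfies $e'(t) = \Delta e(t)$. Write $De(t,v) := \hat{p}\,Te(\mu(t,v))$ for its
derivative.

\begin{corollary}\label{corExp}
The rig $C$, with the map $e$, is a \textbf{differential exponential rig} in the
sense of \cite{lemay}; that is,
\[ e(0) = u, \qquad De(t,v) = e(t) \cdot v, \qquad e(t+s) = e(t) \cdot e(s). \]
Moreover, $E^A(t,a) = e(t) \cdot a$ for every differential bundle $A$.
\end{corollary}
\begin{proof}
The first equation is the initial condition for $E^C$. For the second, Lemma
\ref{lemMu}(iii) shows that $Te(\mu(t,v))$ and $\mu(e(t),e(t) \cdot v)$ are
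additive curves in $v$, with parameter $t$, in the tangent bundle of $C$. At
$v = u$ they are $e'(t)$ and $\Delta e(t)$, so they are equal by Proposition
\ref{propKey}.

Next put $G(t,a) := e(t) \cdot a$. Then $G(0,a) = a$, and since $\gamma^A$ is
additive and linear in $C$,
\[ G'(t,a) = T\gamma^A\bigl(ze(t) \oplus \lambda e(t),za\bigr)
   = zG(t,a) \oplus \lambda G(t,a) = \Delta G(t,a). \]
Hence $G = E^A$. The third equation now follows by the usual uniqueness argument,
as in \cite{CCL,lemay}. Both of its sides solve $(C,\Delta,e)$, with parameter
$s$: the right side by the calculation just made, and the left side because
$c_1(t) \oplus zs = c_1(t+s)$.
\end{proof}

In particular $E^C = De$. By Definition \ref{defnAction}, the multiplication
$\gamma^C$ is therefore the one obtained from the second derivative of $e$ in
\cite{CCL,lemay}.

\section{Conclusion and further questions}

The two axioms of a differential curve object have separate roles in this proof.
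Linear completeness is used once, to produce an additive curve
$C \times A \to A$ which is the identity at $u$. Uniqueness of solutions shows
that there is only one such curve, and forces all of its properties. This
suggests two questions, which we have not pursued.
\begin{itemize}
  \item Definition \ref{defnAction} uses the Euler flow only through its
        derivative at time $0$. In a restriction tangent category
        \cite[Section 6]{sman3}, is a partially defined flow enough?
  \item Aintablian and Blohmann \cite{cartan} build a Cartan calculus from an
        axiomatically given scalar multiplication on tangent bundles. In the
        presence of negatives, can all of their axioms be verified for $\gamma$
        by evaluation at $u$?
\end{itemize}

\end{document}
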